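\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\PP{\mathbf P}
\def\OO{\mathcal O}
\def\cR{\mathcal R}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\cM{\mathcal M}
\def\cB{\mathcal B}
\def\cT{\mathcal T}
\def\Pic{\mathrm{Pic}}

\title{Paracanonical curves of even genus and high level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every even genus $g\geq 8$, the Betti table of a general paracanonical curve of level $\ell$ is independent of $\ell$ beyond an explicit bound. If a single line bundle of degree $2g-2$, other than the canonical one, has a natural resolution, then the Prym--Green Conjecture holds in genus $g$ for all $\ell\geq 2^{g/2-2}$. Together with published computations, this proves the conjecture for all but finitely many levels in each even genus $8\leq g\leq 30$. The conjecture in arbitrary even genus is not settled here.
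\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g$ and let $\eta\in\Pic^0(C)$ be nontrivial. The line bundle $K_C\otimes\eta$ has $g-1$ sections, and we write
$$b_{p,q}(C,\eta):=\dim K_{p,q}(C,K_C\otimes\eta)$$
for the graded Betti numbers of its section ring. The pairs for which $\eta$ has order $\ell$ are parametrized by an irreducible variety $\cR_{g,\ell}$. The \emph{Prym--Green Conjecture} of \cite{FL} and \cite{CEFS} asserts that the resolution attached to a general point of $\cR_{g,\ell}$ is natural, meaning that $b_{p+1,1}\cdot b_{p,2}=0$ for every $p$.

In odd genus the conjecture is a theorem of Farkas and Kemeny \cite{FK1}, \cite{FK2}, \cite{FK3}. For $g=2k\geq 8$ and $\ell\geq\sqrt{\frac{g+2}{2}}$, they determine in \cite{FK2} all Betti numbers of a general level $\ell$ curve except
$$b_{k-2,1}(C,\eta)=b_{k-3,2}(C,\eta).$$
The numbers they find do not depend on $\ell$, and the conjecture is the vanishing of the remaining one. It has been verified by computer for $g\leq 18$ and $\ell\leq 5$, apart from $(g,\ell)=(8,2),(16,2)$, in \cite{CEFS}, and for even $20\leq g\leq 30$ and $\ell=2$ by Payne and Willwacher \cite{PW}. In the two excluded cases it is false, by \cite{CFVV} and \cite{T}. So the remaining Betti number can depend on the level, and each of these computations treats one level at a time.

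We do not prove the conjecture for all even genera. What we prove is an effective bound beyond which the level plays no role. Set
$$c_g:=\min\bigl\{b_{k-2,1}(C,\eta): C \text{ smooth of genus } g,\ \ \OO_C\neq\eta\in\Pic^0(C)\bigr\}.$$
This is the value at a general point of the universal Jacobian. We denote by
$$J_2(\ell):=\ell^2\prod_{p\mid\ell}\Bigl(1-\frac1{p^2}\Bigr)$$
the number of points of order exactly $\ell$ on an elliptic curve.

\begin{thm}\label{stable}
Let $g=2k\geq 8$ and let $\ell$ satisfy
\begin{equation}\label{bound}
J_2(\ell)>2\binom{g-4}{k-3}+c_g.
\end{equation}
Then $b_{k-2,1}(C,\eta)=c_g$ for a general $[C,\eta]\in\cR_{g,\ell}$. In particular, for $\ell^2\geq g\cdot 2^{g-3}$, a general paracanonical curve of level $\ell$ has the same Betti table as a general line bundle of degree $2g-2$ on a general curve.
\end{thm}

One example, of any level or with $\eta$ of infinite order, suffices to show $c_g=0$. This gives infinitely many cases of the conjecture at once.

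\begin{thm}\label{pg}
Let $g=2k\geq 8$. Suppose that $K_{k-2,1}(C,K_C\otimes\eta)=0$ for one smooth curve $C$ of genus $g$ and one nontrivial $\eta\in\Pic^0(C)$. Then the Prym--Green Conjecture holds on $\cR_{g,\ell}$ whenever $J_2(\ell)>2\binom{g-4}{k-3}$, and in particular whenever $\ell\geq 2^{k-2}$. The hypothesis is satisfied for every even $g$ with $8\leq g\leq 30$.
\end{thm}

For instance, in genus $12$ the condition reads $J_2(\ell)>112$. It holds for $\ell=11$ and for all $\ell\geq 13$.

\vskip 4pt

The proof has two parts. For a fixed curve $C$, we show that the locus in $\Pic^0(C)$ where $b_{k-2,1}$ exceeds its generic value $c$ lies, away from the surface $C-C$, on a divisor of class
$$\Bigl(2\binom{g-4}{k-3}+c\Bigr)\theta.$$
For $c=0$ this is the determinant of a Koszul map. For $c>0$ that determinant vanishes identically, and we border it by $c$ rows and columns of controlled degree. We then specialize the Jacobian to a product of elliptic curves, where a divisor of this class must miss a point of order $\ell$.

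\vskip 4pt

The determinantal description of the Prym--Green locus comes from \cite{FL} and \cite{CEFS}. Letting $\eta$ move in the universal Jacobian is an idea used in \cite{CEFS} and \cite{CFVV} in genus $8$, and by Truong \cite{T} in all even genera. Specialization to a product of elliptic curves is a standard device, and the final counting argument is the familiar one for polynomials vanishing on a grid, as in \cite{A}. Without an explicit bound, the stabilization would follow from the density of torsion points. The content of our theorems is the bound.

\section{The Koszul map over the Jacobian}

We fix a smooth curve $C$ of genus $g=2k\geq 8$. Put $J:=\Pic^0(C)$, with principal polarization $\theta$, and
$$J^\circ:=J\setminus(C-C).$$
The complement of $J^\circ$ has codimension at least two. Therefore line bundles on $J^\circ$ and their sections extend uniquely to $J$, and $H^2(J^\circ,\mathbb Q)=H^2(J,\mathbb Q)$.

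For $\eta\in J^\circ$, Riemann--Roch shows that $L:=K_C\otimes\eta$ is nonspecial and globally generated. Write $V:=H^0(C,L)$ and
$$M_L:=\ker\bigl(V\otimes\OO_C\to L\bigr),\qquad B:=\bigwedge^{k-2}M_L\otimes L.$$
The bundle $M_L$ has rank $2k-2$ and determinant $\det V\otimes L^\vee$. Hence
\begin{equation}\label{dual}
B\cong\bigwedge^kM_L^\vee\otimes\det V.
\end{equation}
The space $H^0(C,B)$ consists of the Koszul cycles in $\bigwedge^{k-2}V\otimes V$. The kernel bundle description of Koszul cohomology \cite[Chapter 2]{AN} gives
$$K_{k-2,1}(C,L)=H^0(C,B)\Big/\bigwedge^{k-1}V,\qquad K_{k-3,2}(C,L)=H^1(C,B).$$
These spaces have the same dimension, because (\ref{dual}) yields
\begin{equation}\label{chi}
\chi(B)=\binom{2k-2}{k}\Bigl(\frac{k(2k-1)}{k-1}-(2k-1)\Bigr)=\binom{2k-1}{k}=\dim\bigwedge^{k-1}V.
\end{equation}

\vskip 3pt

We now let $\eta$ vary. Let $\pi:C\times J^\circ\to J^\circ$ be the projection. Let $\cL$ be the tensor product of the pullback of $K_C$ with a Poincar\'e bundle normalized at a point of $C$. For a bundle $\mathcal E$ on $C\times J^\circ$ and $x\in C$, we write $\mathcal E_x$ for its restriction to $\{x\}\times J^\circ$. Each $\cL_x$ is numerically trivial. Set
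$$\cV:=\pi_*\cL,\qquad \cM:=\ker(\pi^*\cV\to\cL),\qquad \cB:=\bigwedge^{k-2}\cM\otimes\cL.$$
By relative Serre vanishing, there is a reduced divisor $Z\subset C$ with $H^1(C,B(Z))=0$ for every $\eta\in J^\circ$. The Koszul differential embeds $\bigwedge^{k-1}\cV$ as a subbundle of $\pi_*\cB(Z)$. We obtain vector bundles
$$F:=\pi_*\cB(Z)\Big/\bigwedge^{k-1}\cV,\qquad G:=\pi_*\bigl(\cB(Z)|_{Z\times J^\circ}\bigr)\cong\bigoplus_{x\in Z}\cB_x,$$
and restriction to $Z$ induces a map $\psi:F\to G$. By (\ref{chi}), the two bundles have the same rank. At each point of $J^\circ$ one has
$$\ker\psi(\eta)=K_{k-2,1}(C,K_C\otimes\eta).$$

\begin{lem}\label{class}
We have $c_1(G)-c_1(F)=2\binom{2k-4}{k-3}\theta$ in $H^2(J,\mathbb Q)$.
\end{lem}

\begin{proof}
Let $\zeta$ be the class of $\{x\}\times J^\circ$. By \cite[Chapter VIII]{ACGH}, we may write $c_1(\cL)=(4k-2)\zeta+\gamma$, where $\gamma$ has K\"unneth type $(1,1)$ and
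$$\gamma^2=-2\zeta\theta,\qquad \zeta\gamma=0,\qquad \mathrm{ch}(\cV)=2k-1-\theta.$$
For $Q:=\cM^\vee$, the defining sequence of $\cM$ gives
$$c_1(Q)=\theta+(4k-2)\zeta+\gamma,\qquad \mathrm{ch}_2(Q)=\zeta\theta.$$
Thus $\pi_*\bigl(c_1(Q)^2\bigr)=2(4k-3)\theta$. Put
$$b:=\binom{2k-4}{k-3}=\binom{2k-4}{k-1},\qquad m:=\binom{2k-4}{k-2},$$
and note that $(k-1)(m-b)=m$. By the splitting principle,
$$c_1\Bigl(\bigwedge^kQ\Bigr)=(m+b)\,c_1(Q),\qquad
\mathrm{ch}_2\Bigl(\bigwedge^kQ\Bigr)=b\,\mathrm{ch}_2(Q)+\frac m2\,c_1(Q)^2.$$
Grothendieck--Riemann--Roch now yields
$$c_1\Bigl(R\pi_*\bigwedge^kQ\Bigr)=\bigl(b+(4k-3)m-(2k-1)(m+b)\bigr)\theta=2m\theta.$$
Using (\ref{dual}) and (\ref{chi}), we find $c_1(R\pi_*\cB)=\bigl(2m-\binom{2k-1}{k}\bigr)\theta$. Consequently
\begin{align*}
c_1(G)-c_1(F)&=c_1\Bigl(\bigwedge^{k-1}\cV\Bigr)-c_1(R\pi_*\cB)\\
&=\Bigl(\binom{2k-1}{k}-\binom{2k-2}{k-2}-2m\Bigr)\theta=\Bigl(\binom{2k-2}{k-1}-2m\Bigr)\theta.
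\end{align*}
Since $\binom{2k-2}{k-1}=2(m+b)$, this equals $2b\theta$.
\end{proof}

\section{A divisor containing the jumping locus}

We keep the notation of the previous section. The next statement does not require $\psi$ to be generically invertible.

\begin{prop}\label{divisor}
Let $\eta_0\in J^\circ$ and set $c:=b_{k-2,1}(C,\eta_0)$. There is an effective divisor $D\subset J$ of class
$$\Bigl(2\binom{2k-4}{k-3}+c\Bigr)\theta$$
which avoids $\eta_0$ and contains every $\eta\in J^\circ$ with $b_{k-2,1}(C,\eta)>c$.
\end{prop}

\begin{proof}
Choose $y_1,\ldots,y_{2k-1}\in C\setminus Z$ imposing independent conditions on $|K_C\otimes\eta_0|$. The evaluation map
$$e:\cV\longrightarrow\cT:=\bigoplus_{i=1}^{2k-1}\cL_{y_i}$$
is an isomorphism at $\eta_0$, and $\cT$ is a direct sum of numerically trivial line bundles. We use $e$ to control both the cokernel and the kernel of $\psi(\eta_0)$.

\vskip 3pt

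For $x\in Z$, the composite $\cM_x\to\cV\to\cT$ is injective at $\eta_0$. Taking the dual of its $k$-th exterior power and applying (\ref{dual}), we obtain a map
$$\bigoplus_{x\in Z}\ \bigwedge^k\cT^\vee\otimes\det\cV\longrightarrow G$$
which is surjective at $\eta_0$. Its source is a direct sum of line bundles of class $-\theta$. We can therefore select $c$ of these summands, with direct sum $A$, such that the resulting map $\alpha:A\to G$ induces an isomorphism
\begin{equation}\label{alpha}
A(\eta_0)\cong\mathrm{coker}\,\psi(\eta_0).
\end{equation}

\vskip 3pt

Next consider the composite
$$\pi_*\cB(Z)\longrightarrow\bigoplus_i\cB_{y_i}\subset\bigwedge^{k-2}\cV\otimes\cT
\longrightarrow\bigwedge^{k-2}\cT\otimes\cT\longrightarrow\bigwedge^{k-3}\cT\otimes\mathrm{Sym}^2\cT.$$
The first arrow is evaluation, the second is induced by $e$, and the third is the Koszul differential of the symmetric algebra. At any $\eta$, the first two arrows restrict on $H^0(C,B)\subset\bigwedge^{k-2}V\otimes V$ to $\bigwedge^{k-2}e\otimes e$. Hence the composite annihilates $\bigwedge^{k-1}\cV$ and descends to $F$.

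The Koszul complex of a symmetric algebra is exact in positive degree, and $e(\eta_0)$ is invertible. So the descended map is injective on $\ker\psi(\eta_0)$. Its target is a direct sum of numerically trivial line bundles. Projecting to the sum $N$ of $c$ suitable summands, we get a map $\beta:F\to N$ inducing an isomorphism
\begin{equation}\label{beta}
\ker\psi(\eta_0)\cong N(\eta_0).
\end{equation}

\vskip 3pt

Now form the following map between bundles of equal rank:
$$\Phi:=\begin{pmatrix}\psi&\alpha\\ \beta&0\end{pmatrix}:F\oplus A\longrightarrow G\oplus N.$$
If $\Phi(\eta_0)(u,v)=0$, then $v=0$ by (\ref{alpha}), and then $u=0$ by (\ref{beta}). So $\det\Phi$ does not vanish at $\eta_0$. If instead $\dim\ker\psi(\eta)>c=\mathrm{rk}\,N$, some nonzero $u$ is annihilated by both $\psi(\eta)$ and $\beta(\eta)$, so $\det\Phi$ vanishes at $\eta$.

Let $D$ be the closure in $J$ of the divisor of $\det\Phi$. Since $c_1(A)=-c\theta$ and $c_1(N)=0$, Lemma \ref{class} gives the stated class.
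\end{proof}

\section{Torsion points and syzygies of paracanonical curves}

We begin with a statement about abelian varieties.

\begin{lem}\label{grid}
Let $X=E_1\times\cdots\times E_g$ be a product of elliptic curves with the product principal polarization $\theta$, and let $D\subset X$ be an effective divisor of class $n\theta$. If $J_2(\ell)>n$, then some point of order exactly $\ell$ lies outside $D$.
\end{lem}

\begin{proof}
The divisor $D$ meets a general translate of $E_1$ in degree $n$. It therefore contains at most $n$ of the slices $\{x\}\times E_2\times\cdots\times E_g$. Choose $x_1\in E_1$ of order $\ell$ whose slice is not contained in $D$. The restriction of $D$ to this slice is an effective divisor of class $n$ times the product polarization. Repeating the argument, we find $(x_1,\ldots,x_g)\notin D$ with every $x_i$ of order $\ell$.
\end{proof}

\begin{prop}\label{torsion}
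Suppose $J_2(\ell)>n$, and let $U\subset\mathcal M_g$ be a nonempty open subset. There is a curve $[C]\in U$ such that no effective divisor of class $n\theta$ on $\Pic^0(C)$ contains all points of order $\ell$.
\end{prop}

\begin{proof}
Choose a family of stable curves over a smooth connected pointed curve $(T,0)$, whose central fibre is a chain of $g$ elliptic curves and whose other fibres lie in $U$. Its relative Jacobian $\mathcal J\to T$ is a principally polarized abelian scheme, and $\mathcal J_0$ is a polarized product of elliptic curves. After a finite \'etale base change, $\mathcal J[\ell]$ is a disjoint union of sections.

Effective divisors of class $n\theta$ in the fibres are parametrized by a scheme proper over $T$. Indeed, they have a fixed Hilbert polynomial, and in a smooth projective family a flat limit of divisors is a divisor of the same class. Containing all the sections of order $\ell$ is a closed condition on this scheme. Hence the points $t\in T$ over which such a divisor exists form a closed subset. By Lemma \ref{grid}, it does not contain $0$, so it misses some $t\neq 0$ as well.
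\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The function $b_{k-2,1}(C,\eta)$ is upper semicontinuous on the locus $\eta\neq\OO_C$ of the universal Jacobian. Indeed, up to an additive constant it is the dimension of the kernel of
$$\bigwedge^{k-2}V\otimes V\longrightarrow\bigwedge^{k-3}V\otimes H^0(C,L^{\otimes 2}),$$
and these spaces form vector bundles. So for a general curve $C$, the value $c_g$ is attained at some $\eta_0\in J^\circ$.

Moreover, for general $C$ no point of order $\ell$ lies on $C-C$. If $\OO_C(x-y)$ has order $\ell$, then $C$ is a degree $\ell$ cover of $\PP^1$ totally ramified at $x$ and $y$, with at most $2g$ further branch points. Such curves depend on at most $2g-1<3g-3$ moduli.

Let $U\subset\mathcal M_g$ be a nonempty open set on which both properties hold, and put $n:=2\binom{g-4}{k-3}+c_g$. By (\ref{bound}), we can choose $[C]\in U$ as in Proposition \ref{torsion}. Apply Proposition \ref{divisor} to $C$ and $\eta_0$. The resulting divisor has class $n\theta$, so it misses a point $\eta$ of order $\ell$. As $\eta\in J^\circ$, we conclude that $b_{k-2,1}(C,\eta)\leq c_g$, and equality holds by the definition of $c_g$. The first assertion follows from semicontinuity and the irreducibility of $\cR_{g,\ell}$.

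\vskip 3pt

For the second assertion we bound $c_g$. For $\eta\in J^\circ$, a base point free pencil in $V$ is a regular sequence on the section ring of $L$. Dividing by it preserves the Betti numbers. If $W$ is the quotient of $V$ by the pencil, then $\dim W=2k-3$ and
$$c_g\leq\dim\Bigl(\bigwedge^{k-2}W\otimes W\Bigr)-\dim\bigwedge^{k-1}W=(k-2)\binom{2k-2}{k-1}\leq(k-2)\,2^{g-3}.$$
We also have
\begin{equation}\label{estimates}
2\binom{2k-4}{k-3}\leq 2^{g-5}\qquad\text{and}\qquad J_2(\ell)>\frac{6}{\pi^2}\,\ell^2>\frac{\ell^2}{2}.
\end{equation}
The first inequality is $\binom{2j}{j-1}\leq 4^{j-1}$ with $j=k-2$. It holds for $j=1$, and the ratio of consecutive terms is $\frac{(2j+2)(2j+1)}{j(j+2)}\leq 4$.

Thus $\ell^2\geq g\cdot2^{g-3}$ implies $J_2(\ell)>k\cdot 2^{g-3}>n$, which is (\ref{bound}). For such $\ell$, the even genus theorem of \cite{FK2} gives
$$K_{k-4,2}(C,K_C\otimes\eta)=0\qquad\text{and}\qquad K_{k-1,1}(C,K_C\otimes\eta)=0$$
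at a general point of $\cR_{g,\ell}$, hence also at a general point of the universal Jacobian. These two vanishings and the Hilbert function determine all Betti numbers other than $b_{k-2,1}=b_{k-3,2}$. The two tables therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pg}]
The hypothesis says that $c_g=0$. By Theorem \ref{stable}, if $J_2(\ell)>2\binom{g-4}{k-3}$, then
$$K_{k-2,1}(C,K_C\otimes\eta)=K_{k-3,2}(C,K_C\otimes\eta)=0$$
for a general $[C,\eta]\in\cR_{g,\ell}$. This is the Prym--Green Conjecture. By (\ref{estimates}), the inequality holds for $\ell\geq 2^{k-2}$. Finally, the hypothesis is supplied for even $8\leq g\leq 18$ by the level $3$ case verified in \cite{CEFS}, and for even $20\leq g\leq 30$ by the level $2$ case \cite[Theorem 1.1]{PW}.
\end{proof}

\begin{remark}
The argument does not decide whether $c_g=0$ for even $g\geq 32$. It also cannot reach small levels using only the class of the divisor. The pullback of a theta divisor through the origin under multiplication by $\ell$ has class $\ell^2\theta$ and contains every $\ell$-torsion point, so Proposition \ref{torsion} is sharp up to the factor $\pi^2/6$. Some restriction on the level is necessary, since $c_8=c_{16}=0$ while the conjecture fails at level $2$ in both genera.
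\end{remark}

\begin{thebibliography}{aaaaaa}
\bibitem[A]{A} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.
\bibitem[AN]{AN} M. Aprodu and J. Nagel, \emph{Koszul cohomology and algebraic geometry}, University Lecture Series 52, American Mathematical Society, 2010.
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.
\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas and F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. \textbf{194} (2013), 73--118.
\bibitem[CFVV]{CFVV} E. Colombo, G. Farkas, A. Verra and C. Voisin, \emph{Syzygies of Prym and paracanonical curves of genus 8}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Article 7.
\bibitem[FK1]{FK1} G. Farkas and M. Kemeny, \emph{The generic Green--Lazarsfeld Secant Conjecture}, Invent. Math. \textbf{203} (2016), 265--301.
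\bibitem[FK2]{FK2} G. Farkas and M. Kemeny, \emph{The Prym--Green Conjecture for torsion line bundles of high order}, Duke Math. J. \textbf{166} (2017), 1103--1124.
\bibitem[FK3]{FK3} G. Farkas and M. Kemeny, \emph{The resolution of paracanonical curves of odd genus}, Geom. Topol. \textbf{22} (2018), 4235--4257.
\bibitem[FL]{FL} G. Farkas and K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. \textbf{12} (2010), 755--795.
\bibitem[PW]{PW} S. Payne and T. Willwacher, \emph{The Prym--Green conjecture in even genera up to 30}, arXiv:2610.05646.
\bibitem[T]{T} H. L. Truong, \emph{On the Prym--Green conjecture in genus 16}, arXiv:2612.22283.
\end{thebibliography}
\end{document}
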